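\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Limits to feedback control of quantum interference for path and polarisation encoded photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine theoretically how well two-photon interference can be maintained when the only error signal is the coincidence record. For photons in $d$ path and polarisation modes, we prove that a pulse-by-pulse feedback rule acquires and tracks a diffusing state, and we bound its residual infidelity at any loss and visibility. For slow drift no controller can improve on this bound by more than a factor of 2.6, and the factor tends to one as $d$ grows. Without drift or background, the least expected number of coincidences in $N$ pulses is asymptotically at most $4(d-1)^2\ln N$, and the constant 4 is exact in the limit of large $d$.
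\end{abstract}

\maketitle

Interference between two photons \cite{hom} underlies entanglement swapping and linear optical logic, and it requires the photons to arrive in matching modes. Bonneau \emph{et al.}~\cite{bonneau} controlled the path and polarisation of 1550~nm photons in lithium niobate waveguides, and used the coincidence count behind a beamsplitter to restore interference after a disturbance. They argued that the coincidence probability has no spurious local minima, and their gradient descent recovered in about four iterations, using counts integrated over 2~s. Faster and more compact devices have followed \cite{lin,sund}. However, a faster modulator does not by itself improve a loop that is limited by the scarcity of coincidences.

Efficient use of such data has mostly been studied for static states, in self-guided tomography \cite{ferrie}, in learning from single failures \cite{lee} and in fibre alignment \cite{dowling}. The strongest guarantees concern the infidelity summed over $N$ ideal projective measurements, known as the regret. It is $O(\log^2N)$ for qubits \cite{ltt}, and lies between $\Omega(d\log(N/d))$ and $O(d^3\log^2N)$ in dimension $d$ \cite{ltt,lt}. Ref.~\cite{senge} reports that the dependence on $d$ is settled, with infidelity $\Omega(d^2/t)$ after $t$ measurements. For a single unknown phase, Yuan and Shi \cite{yuan} showed that decoherence raises the regret from $\log N$ to $\sqrt N$, and located the logarithmic coefficient within a factor slightly above four. Drift has been treated in phase estimation \cite{berry} and gate calibration \cite{magann,gong}. However, we know of no result that fixes the leading constant of the regret, or that gives matching bounds for holding interference with a drifting multimode photon.

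Here we obtain both, within explicit factors for every $d$ and with exact constants as $d\to\infty$. Our contribution concerns the feedback result of Ref.~\cite{bonneau}; we report no new device or measurement. All proofs are in the Appendix.

In pulse $t$ a photon in an unknown state $|\phi_t\rangle\in\mathbb C^d$ meets, at a balanced beamsplitter, a photon that the controller has prepared in $|\psi_t\rangle$. Polarisation alone gives $d=2$, and polarisation with two paths gives $d=4$. We write $n=d-1$. A coincidence, $y_t=1$, occurs with probability
\begin{equation}
p_t=\kappa(b+\eps_t),\qquad \eps_t=1-|\langle\psi_t|\phi_t\rangle|^2 ,
\label{model}
\end{equation}
and otherwise $y_t=0$. Here $\kappa>0$ accounts for source brightness and loss, and the background $b\ge0$ corresponds to a dip visibility $1/(1+b)$. We assume $\kappa(1+2b)\le1$. This covers every two-photon experiment in which the coincidence probability is at most $1/2$, and also the projective measurements of Refs.~\cite{ltt,lt,senge}, for which $\kappa=1$ and $b=0$. A \emph{controller} is any rule that chooses $\psi_t$ from $y_1,\dots,y_{t-1}$ and private random numbers. Its performance is $\bar\eps=N^{-1}\sum_{t\le N}\E\eps_t$, which includes the cost of any deliberate dither.

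The unitary transfer matrix of the channel performs isotropic Brownian motion. Its strength $D>0$ is, to first order, the mean infidelity between $\phi_t$ and $\phi_{t+1}$. Put $\kappa'=\kappa/(1-\kappa b)\le1$ and define $\eps_*$ by
\begin{equation}
\Phi(\eps_*)=\frac{27}{4}\,\frac{n^2D}{\kappa'},\qquad \Phi(\eps)=\frac{\eps^3}{b+\eps}.
\label{star}
\end{equation}
The function $\Phi$ is increasing. We assume that the drift is slow enough for $\eps_*\le1$.

The feedback rule stores one unit vector $|e_t\rangle$, initially uniformly random. For each pulse it draws a uniformly random unit vector $|u_t\rangle$ orthogonal to $|e_t\rangle$ and sets
\begin{equation}
|\psi_t\rangle\propto|e_t\rangle+\theta|u_t\rangle,\qquad
|e_{t+1}\rangle\propto|e_t\rangle-\alpha\,(y_t-\kappa b)|u_t\rangle .
\label{rule}
\end{equation}
Each coincidence thus pushes the stored state away from the setting that produced it, and no integration window is needed. The rule is a form of one-measurement stochastic approximation \cite{spall}, and the need to probe away from the null is also known \cite{girotti}. We choose
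\begin{equation}
\theta^2=\frac{\eps_*}{3},\qquad \alpha=\frac{2\theta\eps_*}{3n(1-\kappa b)(b+\eps_*)} .
\label{gains}
\end{equation}
Our first result is that, for every $d$, every $N$ and every initial state of the channel,
\begin{equation}
\bar\eps\le\eps_*\left(1+\frac{1+\ln n}{2DN}\right).
\label{upper}
\end{equation}
No linearisation is involved, so the bound includes the initial search and any later loss of lock.

Our second result is a converse. Let $\eps_{\rm opt}$ be the infimum of $\liminf_{N\to\infty}\bar\eps$ over all controllers, so that $\eps_{\rm opt}\le\eps_*$. Then
\begin{align}
\Phi(\eps_{\rm opt})&\ge\tfrac{4}{27}(1-9\eps_*)\,\Phi(\eps_*),\label{lowA}\\
\Phi(\eps_{\rm opt})&\ge\big(1-4\eps_*-C_0n^{-1/5}\big)\,\Phi(\eps_*),\label{lowB}
\end{align}
where $C_0$ is an absolute constant. Note that $\Phi(r\eps)\le r^2\Phi(\eps)$ for $r\le1$. As $\eps_*\to0$, Eq.~(\ref{lowA}) therefore limits any improvement on $\eps_*$ to a factor $\sqrt{27/4}<2.6$, or $(27/4)^{1/3}<1.9$ at fixed $b>0$. Equation~(\ref{lowB}) shows that $\eps_{\rm opt}/\eps_*\to1$ when also $d\to\infty$, uniformly in loss and visibility.

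The residual infidelity scales as $n(D/\kappa')^{1/2}$ when $b\ll\eps_*$ and as $(n^2bD/\kappa')^{1/3}$ when $b\gg\eps_*$. As an illustration, take $d=2$, the 87\% visibility of Ref.~\cite{bonneau} and an assumed drift $D/\kappa'=10^{-6}$. The rule then guarantees a long-run infidelity of about $1.0\%$, and no controller can go below $0.5\%$. At unit visibility the guarantee becomes $0.26\%$.

Our third result concerns a static state and an ideal dip, $D=b=0$. Let $R_N$ be the minimax regret, that is, the infimum over controllers of $\sup_\phi\sum_{t\le N}\E\eps_t$. The expected number of coincidences is $\kappa$ times the regret. We show that
\begin{equation}
\max\{1,\;4-C_0n^{-1/5}\}\le\liminf_{N\to\infty}\frac{\kappa R_N}{n^2\ln N}
\le\limsup_{N\to\infty}\frac{\kappa R_N}{n^2\ln N}\le4 .
\label{static}
\end{equation}
The upper bound uses rule (\ref{rule}) with decreasing gains and rare restarts. In view of Ref.~\cite{senge} we claim no novelty for the order $d^2\log N$. The new content is the coefficient 4 and its optimality for large $d$.

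Equation~(\ref{lowA}) and the constant 1 in Eq.~(\ref{static}) come from Bayesian Cram\'er--Rao arguments \cite{gill,bz}, with the Fisher information bounded in terms of the infidelity as in Ref.~\cite{yuan}. Such arguments miss the sharp constants because they count all Fisher information as useful. The part that comes from the controller's own error lies along a few slowly changing directions, and helps little with $2n$ unknown coordinates. Our sharp converses project these directions out.

These results give a design rule and a benchmark for loops driven by coincidences alone. They assume known $\kappa$, $b$ and $D$, and an actuator that reaches any state between two pulses, which is where fast electro-optic control is needed. Latency, finite voltage range and pilot light lie outside the model. The term $n^{-1/5}$ decays slowly, so the sharp constants are asymptotic statements, and the exact optimum at fixed $d$, including $d=2$, remains open.

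\clearpage
\section*{Appendix}

\subsection*{Geometry of the overlap and the drift}

Give $SU(d)$ the metric $\frac12\tr A^\dagger B$, with Laplacian $\Delta$. The drift is $|\phi_t\rangle=G_t|0\rangle$ with $G_t=G_{t-1}U_t$. The $U_t$ are independent, and their density $\Gamma$ is the kernel of $e^{\tau\Delta}$ at $\tau=D/4n$. It is smooth, positive and invariant under conjugation.

Let $m=2n$ and let $A_1,\dots,A_m$ be the generators $|l\rangle\langle0|-|0\rangle\langle l|$ and $i(|l\rangle\langle0|+|0\rangle\langle l|)$, $1\le l\le n$. Put $\partial_jf(G)=\frac{d}{ds}f(Ge^{sA_j})|_{s=0}$ and $\nabla=(\partial_1,\dots,\partial_m)$. The remaining generators fix the ray of $|0\rangle$, so $\Delta=\sum_j\partial_j^2$ on functions of the state.

A unit combination of the $A_j$ moves $\phi$ along $\phi\cos s+w\sin s$ with $w\perp\phi$. Along this curve $\eps=1-|\langle\psi|\phi\rangle|^2$ has, at $s=0$, the derivatives $\eps'=-2\,\mathrm{Re}\,\langle\phi|\psi\rangle\langle\psi|w\rangle$ and $\eps''=2(1-\eps)-2|\langle\psi|w\rangle|^2$. Hence
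\begin{equation}
|\nabla\eps|^2=4\eps(1-\eps),\qquad \Delta\eps=4n-4d\eps,\qquad \eps''\le2 .
\label{geom}
\end{equation}

For $F=1-\eps$ and $\delta>0$ it follows that
\[
-\Delta\ln(F+\delta)=\frac{4dF-4}{F+\delta}+\frac{4F(1-F)}{(F+\delta)^2}\le\frac{4nF}{F+\delta}\le4n .
\]
Letting $\delta\to0$, one drift step raises the mean of $-\ln F$ by at most $4n\tau=D$.

We also need the Fisher information of a step. The Li--Yau inequality \cite{liyau} states that a positive solution of $\partial_\tau f=\Delta f$ on a closed $k$-dimensional manifold of non-negative Ricci curvature obeys $|\mathrm{grad}\ln f|^2-\partial_\tau\ln f\le k/2\tau$. Integrating against $f=\Gamma$ bounds the trace of the Fisher matrix by $k/2\tau$. That matrix is invariant under the irreducible adjoint representation, so it is a multiple of the identity. Thus $\sigma_t=-\nabla\ln\Gamma(U_t)$ satisfies
\begin{equation}
\E\sigma_t=0,\qquad \E\,\sigma_t\sigma_t^{\mathsf T}\preceq(m/D)\,I .
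\label{fisherdrift}
\end{equation}

\subsection*{Effect of one feedback step}

Fix $e$ and $\phi$, and put $F=|\langle e|\phi\rangle|^2>0$, $x=1-F$ and $V=-\ln F$. Let $V'$ be the value after one update (\ref{rule}), and let $\hat\eps$ be the mean of $\eps$ over $u$. We show that, whenever $2\theta\alpha\le1$,
\begin{equation}
\E V'-V\le\alpha^2\kappa(1-\kappa b)(b+\hat\eps)-\frac{2\kappa\theta\alpha}{n}\,(\hat\eps-\theta^2).
\label{step}
\end{equation}

Let $z=|\langle u|\phi\rangle|^2$, so that $z\le x$ and $\E z=x/n$. The phase $\chi$ of $\langle u|\phi\rangle/\langle e|\phi\rangle$ is uniform and independent of $z$, and
\begin{equation}
\eps=\frac{x+\theta^2(1-z)-2\theta\sqrt{Fz}\cos\chi}{1+\theta^2},\qquad
\hat\eps=\frac{x+\theta^2(1-x/n)}{1+\theta^2}.
\label{hat}
\end{equation}
The step lengths for the two outcomes are $\alpha_1=\alpha(1-\kappa b)$ and $\alpha_0=\alpha\kappa b$. Put $\omega_y=\alpha_y\sqrt{z/F}$ and $\mu=2\kappa\theta\sqrt{Fz}/(1+\theta^2)$, and let $P_y$ be the probability of outcome $y$ given $z$. After shifting $\chi$ by $\pi$ when $y=0$, outcome $y$ has probability $P_y-\mu\cos\chi$ and gives
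\[
V'-V=\ln(1+\alpha_y^2)-\ln|1-\omega_ye^{i\chi}|^2 .
\]
The Fourier series of the logarithm yields
\[
\int_0^{2\pi}\frac{d\chi}{2\pi}\,(P_y-\mu\cos\chi)\ln|1-\omega_ye^{i\chi}|^2
=P_y\ln\max(1,\omega_y^2)+\mu\min(\omega_y,\omega_y^{-1}).
\]
For $\omega_y\le1$ this equals $\mu\omega_y=2\kappa\theta\alpha_yz/(1+\theta^2)$. For $\omega_y>1$ it is at least $\mu\omega_y$ provided $P_y\ge\mu\omega_y$, because $\ln\omega^2\ge1-\omega^{-2}$. The proviso holds for both outcomes:
\[
P_1\ge\frac{\kappa z}{1+\theta^2}\ge\mu\omega_1,\qquad P_0\ge1-\kappa(1+b)\ge\kappa b\ge\mu\omega_0 .
\]
Summing over $y$ and averaging over $z$ gives a decrease of at least $2\kappa\theta\alpha x/[n(1+\theta^2)]$, and $x/(1+\theta^2)\ge\hat\eps-\theta^2$ by Eq.~(\ref{hat}). The terms $\ln(1+\alpha_y^2)$ add at most
\[
\alpha^2\E(y-\kappa b)^2=\alpha^2\kappa\big[b(1-\kappa b)+\hat\eps(1-2\kappa b)\big]\le\alpha^2\kappa(1-\kappa b)(b+\hat\eps).
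\]
This proves Eq.~(\ref{step}).

\subsection*{Tracking a drifting photon}

The gains (\ref{gains}) satisfy $2\theta\alpha\le8\eps_*/9<1$, since $\kappa b\le1/2$. By Eq.~(\ref{star}) they also satisfy $\alpha^2\kappa(1-\kappa b)=D/(b+\eps_*)$ and $2\kappa\theta\alpha/n=3D/\eps_*$. Let $V_t=-\ln|\langle e_t|\phi_t\rangle|^2$. Adding the drift contribution $D$ to Eq.~(\ref{step}) gives
\[
\E V_{t+1}-\E V_t\le-D\Big(\frac3{\eps_*}-\frac1{b+\eps_*}\Big)(\E\eps_t-\eps_*).
\]
The first bracket is at least $2/\eps_*$. The initial overlap has the $\mathrm{Beta}(1,n)$ law, so $\E V_1=\sum_{l=1}^n1/l\le1+\ln n$. Summing over $t$ and using $V_{N+1}\ge0$ proves Eq.~(\ref{upper}).

\subsection*{Limit on tracking by any controller}

Fix a controller and $N$. We take $b>0$, so that $0<p_t<1$. The finite-$N$ bounds obtained below extend to $b=0$ by continuity, because $\bar\eps$ is a polynomial in $\kappa$ and $b$. Write $\langle X\rangle=N^{-1}\sum_{t\le N}\E X_t$ and
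\[
h_t=\sqrt{b+\eps_t},\qquad g_t=\nabla h_t,\qquad \ell_t=\frac{(y_t-p_t)\nabla p_t}{p_t(1-p_t)},\qquad S=\frac{\bar\eps}{b+\bar\eps}.
\]
Derivatives act on $G_t$ with the record held fixed. By Eq.~(\ref{geom}), $|g|^2=\eps(1-\eps)/(b+\eps)$, and concavity gives $\langle|g|^2\rangle\le\langle\eps/(b+\eps)\rangle\le S$.

\emph{Integration by parts.} For $1\le r\le t$, substitute $G_i\to G_ie^{sA_j}$ for all $r\le i\le t$. This preserves Haar measure, replaces $U_r$ by $U_re^{sA_j}$, and only conjugates $U_{r+1},\dots,U_t$. Let $f$ be a smooth function of $G_t$ that may depend on $\psi_t$, and let $c$ be bounded and determined before $U_r$ is drawn. Differentiating the integral $\E[cf]$ at $s=0$ gives
\begin{equation}
\E[c\,\partial_jf]=\E\Big[cf\Big(\sigma_r-\sum_{i=r}^{t-1}\ell_i\Big)_j\Big].
\label{parts}
\end{equation}
We let the coefficients depend on the past trajectory, in the manner of Bismut \cite{bismut}. Take $0<\gamma\le1$ and $\nu=\lambda\gamma\le1$, where either $\lambda=0$ or $\lambda\ge1$. Starting from $Z_0=0$, $Q_0=0$ and $M_1=0$, define for $t\ge1$
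\begin{gather*}
Q_t=I-M_t,\qquad B_t=Q_t-(1-\gamma)Q_{t-1},\qquad W_t=B_t\sigma_t-(1-\gamma)Q_{t-1}\ell_{t-1},\\
Z_t=(1-\gamma)Z_{t-1}+W_t,\qquad M_{t+1}=(1-\nu)M_t+\nu\Pi_t ,
\end{gather*}
where $\Pi_t$ projects onto the span of $Z_t\in\mathbb R^m$. Then $M_t\succeq0$ and $\tr M_t\le1$, and
\[
Q_t=\sum_{r\le t}(1-\gamma)^{t-r}B_r,\qquad Z_t=\sum_{r\le t}(1-\gamma)^{t-r}B_r\Big(\sigma_r-\sum_{i=r}^{t-1}\ell_i\Big).
\]
Applying Eq.~(\ref{parts}) to $\partial_kf$ with $c=(B_r)_{kj}$, and summing, gives
\begin{equation}
\E[Z_t\cdot\nabla f]=\E\sum_{j,k}(Q_t)_{jk}\,\partial_j\partial_kf .
\label{stein}
\end{equation}

\emph{Size of $Z_t$.} For $t\ge2$ we have $B_t=\gamma Q-\nu(\Pi-M)$, with all three matrices taken at time $t-1$. In Frobenius norm $\|Q\|^2\le m$ and $\|\Pi-M\|^2\le2$, while $-\tr Q(\Pi-M)\le1$. Hence $\|B_t\|^2\le\gamma^2(m+4\lambda^2)$. Also $B_1=I$.

Given everything before $y_t$, the vector $Q_t\ell_t$ has mean zero and mean square
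\begin{equation}
\frac{4\kappa|Q_tg_t|^2}{1-p_t}\le\frac{4\kappa(|g_t|^2-g_t^{\mathsf T}M_tg_t)}{1-p_t}
\le4\kappa'\Big(\frac{\eps_t}{b+\eps_t}-g_t^{\mathsf T}M_tg_t\Big),
\label{fisher}
\end{equation}
where we used $(1-\eps_t)(1-\kappa b)\le1-p_t\le1-\kappa b$. Put $a=\langle g^{\mathsf T}Mg\rangle\in[0,S]$. The terms $B_t\sigma_t$ and $Q_t\ell_t$ are orthogonal martingale increments, so Eqs.~(\ref{fisherdrift}) and (\ref{fisher}) give
\begin{equation}
\langle|Z|^2\rangle\le J:=\frac{\langle|W|^2\rangle}{\gamma(2-\gamma)},\qquad
\langle|W|^2\rangle\le\frac{\gamma^2m(m+4\lambda^2)}{D}+4\kappa'(S-a)+\frac{m^2}{DN}.
\label{J}
\end{equation}

\emph{Every dimension.} Take $\lambda=0$, so that $Q_t=I$, and $\gamma=\sqrt{\kappa'SD}/n\le\eps_*$. With $f=\eps_t$, Eqs.~(\ref{geom}) and (\ref{stein}) and the Cauchy--Schwarz inequality give $(4n-4d\bar\eps)^2\le4\bar\eps J$. Since $\bar\eps^2S=\Phi(\bar\eps)$ and $d\le2n$, this implies
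\[
(1-2\bar\eps)_+^2\,(1-\gamma/2)\le\sqrt{\frac{\kappa'\Phi(\bar\eps)}{n^2D}}+O(1/N).
\]
The remainder is uniform in $\bar\eps$ and as $b\to0$, because $\bar\eps/\sqrt S\le\sqrt{1+b}$. Only controllers with $\liminf\bar\eps\le\eps_*$ need be considered. For these, square, pass to the limit and use $(1-2\eps_*)_+^4(1-\eps_*/2)^2\ge1-9\eps_*$. This proves Eq.~(\ref{lowA}).

\emph{Large dimension.} Now take $\lambda\ge1$ and $f=h_t$. By Eq.~(\ref{geom}), $\Delta h\ge(m-1-2d\eps)/h$, and the second derivative of $h$ in any unit direction is at most $1/h$. The right side of Eq.~(\ref{stein}) is therefore at least the mean of
\[
\frac{m-2-2d\eps}{h}=\frac{m-2+2db}{h}-2dh .
\]
This is convex in $\eps$, so
\begin{equation}
\langle Z\cdot g\rangle\ge\frac{m-2-2d\bar\eps}{\sqrt{b+\bar\eps}} .
\label{Zlow}
\end{equation}

To bound the same quantity from above, let $\tilde Z_t=\sum_{i<t}\nu(1-\nu)^{t-1-i}Z_i$. The matrix $M_t$ is the same weighted sum of the $\Pi_i$, and $(Z_i\cdot g_t)^2=|Z_i|^2g_t^{\mathsf T}\Pi_ig_t$. Cauchy--Schwarz thus gives $\langle\tilde Z\cdot g\rangle\le\sqrt{Ja}$. The recursions also give
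\[
Z_t-\tilde Z_t=\sum_{i\le t}(1-\nu)^{t-i}(W_i-\gamma Z_{i-1}).
\]
By orthogonality of the $W_i$ and Minkowski's inequality,
\[
\langle|Z-\tilde Z|^2\rangle^{1/2}\le\sqrt{\langle|W|^2\rangle/\nu}+\sqrt J/\lambda\le3\sqrt{J/\lambda}.
\]
Consequently
\begin{equation}
\langle Z\cdot g\rangle\le\sqrt J\big(\sqrt a+3\sqrt{S/\lambda}\big)\le\sqrt{J\big(a+15S/\sqrt\lambda\big)} .
\label{Zup}
\end{equation}

Choose $\gamma^2=4\kappa'SD/[3m(m+4\lambda^2)]$. Since $\eps_*\le1$ implies $D\le1$, we have $\nu\le1$ and $\gamma\le2/m$. Equation~(\ref{J}) becomes $\langle|W|^2\rangle\le4\kappa'(4S/3-a)+m^2/(DN)$. The unknown $a$ is eliminated by
\[
4\Big(\frac{4S}3-a\Big)\Big(a+\frac{15S}{\sqrt\lambda}\Big)\le\frac{16S^2}{9}\Big(1+\frac{12}{\sqrt\lambda}\Big)^2 .
\]
Combining Eqs.~(\ref{Zlow}), (\ref{Zup}) and (\ref{star}) we obtain
\[
\Big(1-\bar\eps-\frac2n\Big)_+^2\le\sqrt{\frac{\Phi(\bar\eps)}{\Phi(\eps_*)}}\;
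\frac{(1+12/\sqrt\lambda)^2\sqrt{1+4\lambda^2/m}}{1-1/m}+O(1/N),
\]
with a remainder that is uniform as before. For $\lambda=m^{2/5}$ the last fraction is $1+O(n^{-1/5})$, with an absolute constant. Squaring and passing to the limit proves Eq.~(\ref{lowB}).

\subsection*{Alignment to a static photon}

Let $D=b=0$. Run rule (\ref{rule}) with $\theta_t^2=2n^2/(\kappa t)$ and $\alpha_t^2=1/(2\kappa t)$, starting the counter at $t=\lceil2n/\kappa\rceil$ so that $2\theta_t\alpha_t\le1$. The random initial vector makes the law of all overlaps independent of $\phi$. With $\E_t$ the expectation given the past, Eq.~(\ref{step}) reads
\begin{equation}
\E_tV_{t+1}\le V_t-\frac{3\hat\eps_t}{2t}+\frac{2\theta_t^2}{t}.
\label{sstep}
\end{equation}
The last term is summable. By supermartingale convergence, almost surely $V_t$ converges and $\sum_t\hat\eps_t/t<\infty$. Thus $\liminf\hat\eps_t=0$, and Eq.~(\ref{hat}) forces $V_t\to0$.

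Fix $0<\delta<1/10$, and let $t_{\rm out}$ be the first $t\ge t_0$ with $V_t>\delta$. Choose $t_0$ so large that $\Pr(t_{\rm out}<\infty)\le\delta^2$ and $(1+\theta_t^2)\le e^\delta(1-\theta_t^2)$ for $t\ge t_0$. Equation~(\ref{hat}) then gives $x_t+\theta_t^2\le e^\delta\hat\eps_t$. Since $V\le xe^V$, we have $V_t+\theta_t^2\le e^{2\delta}\hat\eps_t$ for $t_0\le t<t_{\rm out}$. On this range Eq.~(\ref{sstep}) yields
\[
t\,\E_tV_{t+1}-(t-1)V_t\le-\big(\tfrac32-e^{2\delta}\big)\hat\eps_t+\theta_t^2 .
\]
Sum over the first $N$ pulses, stopping at $t_{\rm out}$. The expected number of coincidences before the stop is at most $(1+O(\delta))4n^2\ln N+O(1)$, where $O(1)$ does not depend on $N$.

To control the remaining runs, restart the rule afresh whenever the current run has produced $X_0=\lceil4n^2\delta^{-1}\ln N\rceil$ coincidences. Let $X$ count the coincidences in $N$ pulses of an uninterrupted run. The event $t_{\rm out}<\infty$ adds at most $\delta^2X_0$ to the mean of $\min(X,X_0)$, so
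\[
\E\min(X,X_0)\le(1+O(\delta))4n^2\ln N+O(1).
\]
By Markov's inequality $\Pr(X\ge X_0)=O(\delta)$ for large $N$. Runs are independent, so the expected total is at most $\E\min(X,X_0)/\Pr(X<X_0)$. Letting $N\to\infty$ and then $\delta\to0$ proves the upper bound in Eq.~(\ref{static}).

\subsection*{Limit on alignment by any controller}

It suffices to bound the regret for $\phi=G|0\rangle$ with $G$ Haar distributed. Integration by parts gives $\E\Delta\eps_t=-\E[\nabla\eps_t\cdot\sum_{i<t}\ell_i]$. With Eqs.~(\ref{geom}) and (\ref{fisher}), and $b\to0$, we get $(n-d\,\E\eps_t)^2\le\kappa t\,\E\eps_t$. Hence $\E\eps_t\ge n^2/(\kappa t+2nd)$, which gives the constant 1 in Eq.~(\ref{static}).

\emph{Distance to a subspace.} Let $K\subset\mathbb C^d$ be a subspace chosen from $y_1,\dots,y_{t-1}$ and random numbers independent of $\phi$, with $1\le\dim K\le k<n$. Let $s$ be the squared distance from $\phi$ to $K$, let $r_i^K$ be the squared distance from $\psi_i$ to $K+\mathbb C\phi$, and put $q=n-k$. We claim that
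\begin{equation}
\E\frac1s\le\frac nq+\frac1{q^2}\,\E\sum_{i<t}\frac{y_i\,r_i^K}{\eps_i^2}.
\label{sub}
\end{equation}

Fix the record and the random numbers, and put $k'=\dim K$ and $q'=n-k'\ge q$. Let $\phi_\beta=\phi\cos\beta+u\sin\beta$, with $u$ a uniform unit vector in the $q'$-dimensional complement of $K+\mathbb C\phi$. Define
\[
\mathcal Lf=\lim_{\beta\to0}\beta^{-2}\big[\E_uf(\phi_\beta)-f(\phi)\big].
\]
For uniform $\phi$, the variable $s$ has density proportional to $s^{q'}(1-s)^{k'-1}$. The map $\phi\to\phi_\beta$ multiplies $1-s$ by $\cos^2\beta$. It is covariant under $U(K)\times U(K^\perp)$, which acts transitively on each level set of $s$. The density of $\phi_\beta$ relative to the uniform measure is therefore
\[
(\cos\beta)^{-2k'}\Big(1-\frac{1-s}{s}\tan^2\beta\Big)_+^{q'}=1+\beta^2\Big(n-\frac{q'}s\Big)+o(\beta^2).
\]
The likelihood $L(\phi)$ of the record is a polynomial, positive almost everywhere, and $1/s$ is integrable. Dominated convergence and concavity of the logarithm give
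\begin{equation}
\int L\,\Big(n-\frac{q'}{s}\Big)\,d\phi=\int\mathcal LL\,d\phi\ge\int L\,\mathcal L\ln L\,d\phi .
\label{conc}
\end{equation}

Write $\ln L=\sum_if_i(\eps_i)$, with $f_i(\eps)=\ln\kappa\eps$ if $y_i=1$ and $f_i(\eps)=\ln(1-\kappa\eps)$ otherwise, and put $F_i=1-\eps_i$. To order $\beta^2$, the change in $\eps_i$ has mean $\beta^2(F_i-r_i^K/q')$ and mean square $2\beta^2F_ir_i^K/q'$. Thus
\[
\mathcal L\ln L=\sum_{i<t}\Big[F_if_i'-\frac{r_i^K}{q'}\,(f_i'-F_if_i'')\Big].
\]
The round bracket equals $1/\eps_i^2$ if $y_i=1$, and $-\kappa(1-\kappa)/(1-\kappa\eps_i)^2\le0$ otherwise. All terms are integrable against $L$, since $r_i^K\le\eps_i$. The term $F_if_i'$ does not involve $K$ and has mean zero over $y_i$. Summing Eq.~(\ref{conc}) over records, averaging over the random numbers and using $q'\ge q$ proves Eq.~(\ref{sub}).

\emph{Choice of a time window.} Let $n$ be large, and set $j=n^{2/5}$, $k=\lceil n^{4/5}\rceil\le n/2$ and $\Lambda=\lceil\exp n^{1/5}\rceil\ge32$. Suppose that the lower limit in Eq.~(\ref{static}) is less than some $C\le4$. We show that $C\ge4-O(n^{-1/5})$.

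Along a sequence of horizons $N$ there are controllers for which $\Sigma(t)=\sum_{i\le t}[\E\eps_i-Cn^2/(\kappa i)]$ satisfies $\Sigma(N)\to-\infty$. Let $T-1$ maximise $\Sigma$ over $\lceil4n^3/\kappa\rceil\le t\le N$. The maximum is bounded below independently of $N$, and $\Sigma$ falls by at most $Cn^2/(\kappa t)$ at step $t$. Hence $\Lambda T\le N$ for large $N$ in the sequence.

From now on $\langle X\rangle=H^{-1}\sum_{T\le t<\Lambda T}\E X_t/t$, where $H=\sum_{T\le t<\Lambda T}1/t$ lies between $\ln\Lambda$ and $1+\ln\Lambda$. Maximality gives
\begin{equation}
\E\eps_T\le\frac{Cn^2}{\kappa T}\le\frac1n,\qquad\langle t\eps_t\rangle\le\frac{Cn^2}{\kappa}.
\label{window}
\end{equation}

\emph{A subspace built from sampled settings.} Start with $K_T=\mathbb C\psi_T$. At each $t\ge T$ toss an independent coin with success probability $j/t$. On success, and if $\dim K_t<k$, set $K_{t+1}=K_t+\mathbb C\psi_t$. Otherwise set $K_{t+1}=K_t$. Let $s_t$ be the squared distance from $\phi$ to $K_t$, and put $r_t=r_t^{K_t}$ and $\rho_t=r_t/\eps_t\in[0,1]$.

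The subspaces are nested, so $r_i^{K_t}\le r_i$ for $T\le i<t$. Since $r_i$ is determined before $y_i$, we have $\E[y_ir_i/\eps_i^2]=\kappa\E\rho_i$. Each term with $i<T$ in Eq.~(\ref{sub}) has mean at most $\kappa$, and $nq\le\kappa T/2$. Therefore
\begin{equation}
\E\frac1{s_t}\le\frac{\kappa}{q^2}\Big(\frac{3T}2+\sum_{i=T}^{t-1}\E\rho_i\Big),\qquad
\Big\langle\frac1{ts_t}\Big\rangle\le\frac\kappa{q^2}\Big(\langle\rho\rangle+\frac2H\Big),
\label{inv}
\end{equation}
where the second bound follows from the first and $\sum_{t>i}t^{-2}\le1/i$.

Let $v$ and $w$ be the components of $\psi_t$ and $\phi$ orthogonal to $K_t$. Put $c_t=|\langle v|w\rangle|/(|v||w|)$, with $c_t=0$ if $v=0$. Adding $\psi_t$ to the subspace multiplies $s_t$ by $1-c_t^2$. By Jensen's inequality and Eqs.~(\ref{window}) and (\ref{inv}),
\[
\sum_{T\le t<\Lambda T}\frac jt\,\E\big[c_t^2\,\mathbf 1_{\dim K_t<k}\big]\le\E\ln\frac{s_T}{s_{\Lambda T}}
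\le\ln\Big(\E\eps_T\;\E\frac1{s_{\Lambda T}}\Big)\le\ln(32\Lambda)\le2H .
\]
By Markov's inequality the dimension reaches $k$ with probability at most $jH/(k-1)$. Hence
\[
\langle c\rangle\le\sqrt{2/j}+\frac{jH}{k-1}=O(n^{-1/5}).
\]

\emph{The constant 4.} The vector $\psi_t-\langle\phi|\psi_t\rangle\phi$ has squared norm $\eps_t$. Projecting it onto $K_t^\perp$ and using $|v|^2\ge r_t$ gives $\eps_t\ge(1-c_t)[r_t+(1-\eps_t)s_t]$. Since $r_t\le\eps_t$, this implies
\[
1-c_t\le(t\eps_t)\,(1-\rho_t+c_t+s_t)\,\frac1{ts_t}.
\]
Take cube roots, use $1-c_t\le(1-c_t)^{1/3}$, and apply H\"older's inequality to the three factors. Equations~(\ref{window}) and (\ref{inv}), with $\langle s\rangle\le\E\eps_T\le1/n$, give
\[
(1-\langle c\rangle)^3\le\frac{Cn^2}{q^2}\Big(1-\langle\rho\rangle+\langle c\rangle+\frac1n\Big)\Big(\langle\rho\rangle+\frac2H\Big)
\le\frac C4\,\frac{n^2}{q^2}\Big(1+\langle c\rangle+\frac1n+\frac2H\Big)^2 .
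\]
Each of $\langle c\rangle$, $1/H$ and $1-q/n$ is $O(n^{-1/5})$ with an absolute constant, so $C\ge4-O(n^{-1/5})$. Enlarging $C_0$ to cover small $n$ completes the proof of Eq.~(\ref{static}).

\end{document}
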